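\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}
\numberwithin{equation}{section}

\title[A sharp Remez inequality]{A sharp Remez inequality for band-limited\\ functions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a bounded function on $\R^d$ with spectrum in the unit ball, and suppose that $|f|\le 1$ outside a measurable set $S$ with the volume of a ball of radius $\rho$. We determine how much mass $f$ can place on $S$: for all $d\ge1$, $\rho>0$ and $0<p<\infty$,
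$$ \int_S |f|^p\,dx \le \int_{|x|<\rho}\cosh^p\sqrt{\rho^2-|x|^2}\,dx. $$
For $d\ge 2$, equality forces $S$ to be a ball and $f$ to be a translate of $\cos\sqrt{|x|^2-\rho^2}$, up to a unimodular factor. This solves the higher-dimensional Donoho--Stark problem in the form where the part of $f$ outside $S$ is measured by its peak value. When that part is measured in $L^p$, we find the exact order of the best constant and show that balls are optimal up to a factor depending only on $d$ and $p$.
\end{abstract}
\maketitle

\section{Introduction and Motivation}

\subsection{Band-limited functions.}
Let $\Sigma\subset\R^d$ be a convex body, symmetric about the origin, and put
$$\|y\|=\max_{\xi\in\Sigma}\,\xi\cdot y,\qquad K=\{y\in\R^d:\|y\|\le1\}.$$
The Bernstein space $\B_\Sigma$ consists of the entire functions on $\C^d$ that satisfy
$$|f(x+iy)|\le C e^{\|y\|}$$
for some $C=C(f)$. By the Paley--Wiener--Schwartz theorem, these are the bounded functions on $\R^d$ with spectrum in $\Sigma$. When $\Sigma$ is the Euclidean unit ball we simply write $\B$.

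A band-limited function is determined by its values outside any set of finite measure, but it can be enormously larger on the set than off it. A basic task is to find the worst case.

\begin{quote}
\textbf{Concentration problem.} Among all sets $S\subset\R^d$ of prescribed volume, which one allows a function $f\in\B$ to be largest on $S$, relative to its size outside $S$?
\end{quote}

For $d=1$ and the $L^2$ norm, Donoho \& Stark \cite{DS} conjectured that the answer is an interval, and this was recently proved by Abreu \& Speckbacher \cite{AS}. In higher dimensions one expects a ball.

\subsection{What a single line sees.}\label{sec:line}
Suppose that $d=1$, $f\in\B$ and $|f(t)|\le1$ for $|t|\ge a$. It is classical that
\begin{equation}\label{eq:line}
|f(t)|\le\cosh\sqrt{a^2-t^2}\qquad\text{for } |t|\le a;
\end{equation}
we recall the proof in \S\ref{sec:equality}. In $\R^d$ the corresponding function is
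$$T_\rho(x)=\cos\sqrt{|x|^2-\rho^2}=\cosh\sqrt{\rho^2-|x|^2}.$$
It is bounded by $1$ for $|x|\ge\rho$. It lies in $\B$, because for $z=x+iy$ we have
$$2\big(\re\sqrt{\rho^2-z\cdot z}\,\big)^2=|\rho^2-z\cdot z|+\rho^2-|x|^2+|y|^2\le 2\rho^2+2|y|^2 .$$

It is tempting to apply \eqref{eq:line} on every line through a point. If $S$ is symmetric and star-shaped with radial function $R(\theta)$, and $|f|\le 1$ off $S$, this yields
$$\int_S|f|^p\,dx\le\int_{\mathbb{S}^{d-1}}\int_0^{R(\theta)}\cosh^p\sqrt{R(\theta)^2-t^2}\;t^{d-1}\,dt\,d\theta .$$
The estimate is exact for a ball. However, the inner integral grows exponentially in $R(\theta)$, while the volume controls only the mean of $R(\theta)^d$. For $d\geq 2$ the right-hand side is therefore unbounded over sets of a given volume. The information carried by different lines has to be combined in another way.

\subsection{An explicit example.}
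Take $d=p=2$ and consider sets of area $25\pi$. On the disc of radius $\rho$ the energy of $T_\rho$ is
$$E(\rho)=\frac{\pi}{4}\big(2\rho^2+2\rho\sinh2\rho-\cosh2\rho+1\big),\qquad\text{so that } E(5)\approx 7.8\cdot10^4.$$
Now stretch the disc to the ellipse with semi-axes $5/2$ and $10$. Applying \eqref{eq:line} on the chords parallel to the short axis shows that the best function is $T_{5/2}(x_1,x_2/4)$, whose energy is only $4E(5/2)\approx 975$. We will show that no set, however scattered, can improve on $E(5)$.

\subsection{Measuring the size of $f$: three cases.}
The answer to the concentration problem depends on the norms used on $S$ and on its complement.

\begin{enumerate}
\item \emph{The supremum on both sets.} This is the classical Remez problem. Sharp results for polynomials include those of Brudnyi \& Ganzburg \cite{BG} on convex bodies and of Tikhonov \& Yuditskii \cite{TY} on the circle. Only one value of $f$ has to be bounded, so in several variables a single well-chosen line is enough.

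\item \emph{An integral on $S$, the supremum off $S$.} For polynomials and logarithmic potentials in one variable, sharp inequalities of this kind are due to Erd\'elyi, Li \& Saff \cite{ELS}.

\item \emph{An integral on both sets.} For $p=2$ and a fixed ball $S$, the extremal functions were found by Slepian \cite{Sl}. In one variable the optimal sets are known: see \cite{AS} for $p=2$, and Areshidze \cite{Ar} and Gorbachev \& Tikhonov \cite{GT} for the circle with $p=1$ and general $p$, respectively. These proofs factor a polynomial and move its zeros, an operation that is not available when $d\ge2$. In several variables, Jaming \cite{Ja}, extending work of Nazarov \cite{Na}, gives for $f\in\B\cap L^2$ a bound $C\exp(C|S|^{1/d})$ with a non-sharp constant in the exponent. The analogous problem for the short-time Fourier transform with Gaussian window was solved in all dimensions by Nicola \& Tilli \cite{NT}.
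\end{enumerate}

We solve Case 2 completely, for every dimension, volume and exponent. In Case 3 we determine the best constant up to a factor that is independent of the volume. We do not prove that balls are exactly optimal in Case 3.

\subsection{Applications in aperture design.}
The far field of a planar antenna is the Fourier transform of the current on its aperture, and hence is band-limited. The set $S$ is the main lobe, and the supremum of $|f|$ off $S$ is the peak sidelobe level. Prescribing this level is the design criterion of Dolph \cite{Do}. The function $T_\rho$ is the ideal pattern of van der Maas \cite{vdM} for a line source and of Taylor \cite{Ta} for a circular aperture, and it is known to give the narrowest beam along each line through its peak. Our result adds that, at a given sidelobe level, it carries more energy in its main lobe than any other pattern whose main lobe has the same area, including shaped and multiple beams.

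\subsection{Removing the oscillation.}
The function $T_\rho$ oscillates outside the ball, so $|T_\rho|$ differs from its symmetric decreasing rearrangement. Symmetrizing $|f|$ itself would thus lose information. We first compose $f$ with the Green function of $[-1,1]$, a standard device from the theory of Chebyshev polynomials. Call $u:\C^d\to[0,\infty)$ \emph{admissible} if it is continuous and plurisubharmonic, and if
$$u(x+iy)\le C+\|y\|\qquad\text{and}\qquad |\{x\in\R^d:u(x)>0\}|<\infty .$$
The following lemma is proved in \S\ref{app:lift}.

\begin{lemma}\label{lem:lift}
Let $f\in\B_\Sigma$ satisfy $|f|\le1$ outside a subset of $\R^d$ of finite measure. Then there is an admissible $u$ such that $\cosh u=\max(|f|,1)$ on $\R^d$.
\end{lemma}

For $f=T_\rho$, the restriction of $u$ to $\R^d$ is the hemisphere $\sqrt{(\rho^2-|x|^2)_+}$, which is radially decreasing.

\medskip
\textbf{Notation.} All sets are measurable, $|A|$ is the Lebesgue measure of $A$, and $B_r$ is the Euclidean ball of radius $r$ about the origin. For admissible $u$, we write $u^*$ for the symmetric decreasing rearrangement of its restriction to $\R^d$,
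$$u^*(x)=\inf\big\{\lambda\ge0:\ |\{u>\lambda\}\cap\R^d|\le|B_{|x|}|\big\}.$$
Square roots have nonnegative real part, and $z\cdot z=z_1^2+\dots+z_d^2$ for $z\in\C^d$.

\section{Statement of results}

\subsection{Balls are optimal.}
Our main result requires no regularity of the exceptional set.

\begin{thm}\label{thm:main}
Let $d\ge1$, $\rho>0$ and $0<p<\infty$. If $|S|=|B_\rho|$ and $f\in\B$ satisfies $|f|\le1$ on $\R^d\setminus S$, then
\begin{equation}\label{eq:main}
\int_S|f|^p\,dx\le\int_{B_\rho}T_\rho^p\,dx .
\end{equation}
For $d\ge2$, equality holds if and only if there are $x_0\in\R^d$ and $|c|=1$ such that $S=x_0+B_\rho$ up to a null set and $f=c\,T_\rho(\cdot-x_0)$.
\end{thm}

\subsection{Convex spectra and convex means.}
Inequality \eqref{eq:main} is a special case of a bound for the whole distribution of $|f|$. The spectrum enters this bound only through the volume of its polar body $K$.

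\begin{thm}\label{thm:general}
Let $|S|=\rho^d|K|$ with $\rho>0$, and let $f\in\B_\Sigma$ satisfy $|f|\le1$ on $\R^d\setminus S$. Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $s\mapsto\Phi(e^s)$ convex for $s\ge0$. Then for $0<r\le\rho$ and every set $A$ with $|A|=r^d|K|$,
$$\int_A\Phi(|f|)\,dx\le\int_{rK}\Phi\Big(\cosh\sqrt{\rho^2-\|x\|^2}\Big)\,dx .$$
In particular $\sup_{\R^d}|f|\le\cosh\rho$.
\end{thm}

When $\Sigma$ is an ellipsoid, a linear image of $T_\rho$ gives equality for all $\Phi$ and $r$ at once.

\subsection{Integral norms outside the set.}
For Case 3, define
$$\Lambda_p(S)=\sup\left\{\frac{\int_S|f|^p\,dx}{\int_{\R^d\setminus S}|f|^p\,dx}\ :\ 0\ne f\in\B_\Sigma\cap L^p(\R^d)\right\}.$$

\begin{thm}\label{thm:Lp}
Let $0<p<\infty$ and $\rho\ge2$. There are constants $c_1,c_2>0$, depending only on $d$ and $p$, such that
$$\Lambda_p(S)\le c_2\,\rho^{-d/2}e^{p\rho}\qquad\text{whenever } |S|=\rho^d|K| .$$
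If $\Sigma$ is the unit ball, then $\Lambda_p(B_\rho)\ge c_1\,\rho^{-d/2}e^{p\rho}$.
\end{thm}

For a spherical spectrum, the theorem thus gives both the exact exponent and the exact power of $\rho$ in the inequality of Nazarov and Jaming. In the language of Donoho and Stark it reads as follows.

\begin{cor}[Leakage]\label{cor}
Let $\lambda(S)$ be the supremum of $\int_S|f|^2dx$ over $f\in\B$ with $\|f\|_{L^2}=1$. There is $c_d>0$ such that for every $\rho>0$ and every $S$ with $|S|=|B_\rho|$,
$$1-\lambda(S)\ge c_d\,\big(1-\lambda(B_\rho)\big).$$
\end{cor}

\subsection{A word on the proofs.}\label{sec:word}
We use all the lines that meet a superlevel set $A$ of $u$, and average $u(x+t\theta)$ over $x\in A$ and $\theta\in K$. The average is subharmonic in $t\in\C$. For real $t$ it is a triple convolution, which can be symmetrized by Riesz's inequality. For the extremal function it is harmonic away from two real half-lines, and the maximum principle completes the comparison.

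The symmetrization step is modelled on known concentration comparisons for nonlocal operators, such as those of Ba\~nuelos \& M\'endez-Hern\'andez \cite{BM} and Ferone \& Volzone \cite{FV}. Applying a maximum principle to integrals over sets of given measure goes back to Baernstein \cite{Ba}.

Replacing $f(x)$ by $f(cx)$ replaces $K$, $S$, $A$ by $K/c$, $S/c$, $A/c$ and leaves Theorems \ref{thm:general} and \ref{thm:Lp} unchanged. From now on we therefore assume that
\begin{equation}\label{eq:norm}
|K|=|B_1| .
\end{equation}
Then $\|x\|$ on $rK$ and $|x|$ on $B_r$ have the same distribution.

\section{A comparison principle}

All three theorems follow from one statement about admissible functions. Given $\rho_1>0$, we call $W:\C\to\R$ a \emph{profile of radius} $\rho_1$ if
$$W(s)=\re\sqrt{\rho_1^2-s}+W_0(s),$$
where $W_0$ is bounded and continuous on $\C$ and harmonic on $\C\setminus[\rho_1^2,\infty)$.

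\begin{prop}\label{prop}
Let $0<\rho_0<\rho_1$, let $W$ be a profile of radius $\rho_1$, and let $u$ be admissible. If $u^*(x)\le W(|x|^2)$ for $|x|\ge\rho_0$, then
$$\int_{B_R}u^*(x)\,dx\le\int_{B_R}W(|x|^2)\,dx\qquad\text{for all } R>0 .$$
\end{prop}

We use two classical facts. The first is Riesz's rearrangement inequality \cite[Theorem 3.7]{LL}: for nonnegative $F,G,H$ whose superlevel sets have finite measure,
$$\iint F(x)G(y)H(x+y)\,dx\,dy\le\iint F^*(x)G^*(y)H^*(x+y)\,dx\,dy .$$
The second concerns the slit plane $\Omega_k=\C\setminus\{t\in\R:|t|\ge k\}$, where $k>0$. Let $h$ be continuous and bounded above on $\C$, and subharmonic on $\Omega_k$. Then
\begin{equation}\label{eq:harm}
h(0)\le\frac1\pi\int_0^\pi h\Big(\frac{k}{\cos\varphi}\Big)\,d\varphi .
\end{equation}
Indeed, $t\mapsto k/t$ maps $\Omega_k$ onto the complement of $[-1,1]$ in the Riemann sphere, whose harmonic measure at infinity is the arcsine law. The single boundary point corresponding to $t=\infty$ may be ignored because $h$ is bounded above; see \cite[\S3.6 and \S4.3]{Ra}.

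\begin{proof}[Proof of Proposition \ref{prop}]
Put
$$\Delta(R)=\frac1{|B_R|}\int_{B_R}\big(u^*(x)-W(|x|^2)\big)\,dx,\qquad D=\sup_{0<R\le\rho_0}\Delta(R).$$
The number $D$ is finite, since $u$ is bounded on $\R^d$. By hypothesis,
\begin{equation}\label{eq:decay}
\Delta(R)\le(\rho_0/R)^d\,\Delta(\rho_0)\le(\rho_0/R)^dD\qquad\text{for } R\ge\rho_0 .
\end{equation}
It is therefore enough to show that $D\le0$. Suppose that $D>0$, and fix $0<r\le\rho_0$. Let $\lambda$ be the value of $u^*$ on $|x|=r$, and choose a set $A\subset\R^d$ with
$$|A|=|B_r|\qquad\text{and}\qquad\{u>\lambda\}\cap\R^d\subset A\subset\{u\ge\lambda\}.$$
Then $\int_Au\,dx=\int_{B_r}u^*dx$. For $t\in\C$ define
\begin{align*}
I(t)&=\frac1{|A||K|}\int_A\int_Ku(x+t\theta)\,d\theta\,dx,\\
J(t)&=\frac1{|B_r||B_1|}\int_{B_r}\int_{B_1}W\big((x+t\theta)\cdot(x+t\theta)\big)\,d\theta\,dx,
\end{align*}
and let $h=I-J$. Both $I$ and $J$ are continuous on $\C$ by dominated convergence, and $h(0)=\Delta(r)$. Set $k=\rho_1-\rho_0$.

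\medskip
\textbf{Step 1.} \emph{The function $h$ is subharmonic on $\Omega_k$.}
As an average of subharmonic functions, $I$ is subharmonic on $\C$. For $x\in B_r$ and $0\ne\theta\in B_1$, consider
$$Q(t)=(x+t\theta)\cdot(x+t\theta)=|\theta|^2t^2+2(x\cdot\theta)t+|x|^2 .$$
Suppose that $Q(t)=s$ for some $s\ge\rho_1^2$. This quadratic equation in $t$ has real roots, since $s>|x|^2$. Hence $t$ is real and $|x+t\theta|\ge\rho_1$, which forces $|t|\ge k$. Thus $Q$ maps $\Omega_k$ into $\C\setminus[\rho_1^2,\infty)$, and $W\circ Q$ is harmonic on $\Omega_k$. So is the average $J$.

\medskip
\textbf{Step 2.} \emph{The function $h$ is bounded above.}
The mean of $\|\theta\|$ over $K$ and the mean of $|\theta|$ over $B_1$ both equal $d/(d+1)$. Admissibility gives
$$I(t)\le C+\frac{d}{d+1}\,|\im t| .$$
For real $a$ and complex $w$, the inequality $|a^2-w^2|+a^2\ge|w|^2$ yields
\begin{equation}\label{eq:sqrt}
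\big(\re\sqrt{a^2-w^2}\,\big)^2=\frac{|a^2-w^2|+a^2-\re (w^2)}{2}\ge(\im w)^2 .
\end{equation}
Since $|x|<\rho_1$, completing the square gives $\rho_1^2-Q(t)=a^2-|\theta|^2(t-t_0)^2$ with $a,t_0$ real. By \eqref{eq:sqrt},
$$J(t)\ge\frac{d}{d+1}\,|\im t|-\sup|W_0| .$$
The linear terms cancel, and $h\le C+\sup|W_0|$.

\medskip
\textbf{Step 3.} \emph{Bounds on the real axis.}
Let $t\ne0$ be real. Apply Riesz's inequality to $\chi_A$, $\chi_{tK}$ and $u$. By \eqref{eq:norm}, the rearrangement of $\chi_{tK}$ is $\chi_{B_{|t|}}$, so that
$$h(t)\le\int_{\R^d}\big(u^*(x)-W(|x|^2)\big)\,m_t(x)\,dx,\qquad m_t=\frac{\chi_{B_r}*\chi_{B_{|t|}}}{|B_r||B_{|t|}|}.$$
Here $m_t$ is a radially nonincreasing probability density with compact support, and it is constant on $B_{|t|-r}$ if $|t|>r$. By the layer cake formula,
$$m_t=\int_0^\infty\frac{\chi_{B_R}}{|B_R|}\,d\nu_t(R)\quad\text{a.e.}$$
for a probability measure $\nu_t$ carried by $\{R>0:R\ge|t|-r\}$. Hence $h(t)\le\int\Delta\,d\nu_t$. By \eqref{eq:decay} we have $\Delta\le D$ everywhere, and $\Delta(R)\le D/2$ for $R\ge2\rho_0$. Consequently
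$$h(t)\le D\quad\text{for all real } t\ne0,\qquad h(t)\le D/2\quad\text{for real } t \text{ with } |t|\ge3\rho_1 .$$

\medskip
\textbf{Step 4.} By Steps 1 and 2 we may apply \eqref{eq:harm}. Together with Step 3 it gives
$$\Delta(r)=h(0)\le\Big(1-\frac1\pi\arcsin\frac{k}{3\rho_1}\Big)D .$$
The factor in front of $D$ is smaller than $1$ and does not depend on $r$. Taking the supremum over $r\le\rho_0$ contradicts $D>0$.
\end{proof}

To pass from integrals of $u^*$ to convex means we need a form of the Hardy--Littlewood--P\'olya majorization lemma. A proof is included in \S\ref{app:maj}.

\begin{lemma}\label{lem:maj}
Let $a,b$ be bounded nonnegative functions on $B_r$, with $a$ radially nonincreasing, and suppose that $\int_{B_R}a\,dx\le\int_{B_R}b\,dx$ for all $R\le r$. If $\Psi$ is convex and nondecreasing on $[0,\infty)$, then
$$\int_{B_r}\Psi(a)\,dx\le\int_{B_r}\Psi(b)\,dx .$$
If $\Psi$ is strictly convex, equality implies $a=b$ almost everywhere.
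\end{lemma}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

\subsection{Proof of Theorem \ref{thm:general}.}
Let $u$ be the function given by Lemma \ref{lem:lift}. It vanishes on $\R^d\setminus S$, so $u^*(x)=0$ for $|x|\ge\rho$. Apply Proposition \ref{prop} with $\rho_0=\rho$, any $\rho_1>\rho$ and $W_0=0$. Letting $\rho_1$ decrease to $\rho$, we obtain
\begin{equation}\label{eq:major}
\int_{B_R}u^*\,dx\le\int_{B_R}\sqrt{\rho^2-|x|^2}\,dx\qquad\text{for } 0<R\le\rho .
\end{equation}
The function $\Psi=\Phi\circ\cosh$ is convex and nondecreasing on $[0,\infty)$. Indeed, it is the composition of $s\mapsto\Phi(e^s)$ with $\log\cosh$, and both have these properties. By Lemma \ref{lem:maj},
\begin{equation}\label{eq:chain}
\int_A\Phi(|f|)\,dx\le\int_A\Psi(u)\,dx\le\int_{B_r}\Psi(u^*)\,dx\le\int_{B_r}\Psi\big(\sqrt{\rho^2-|x|^2}\big)\,dx .
\end{equation}
In view of \eqref{eq:norm}, this is the asserted inequality. Letting $R\to0$ in \eqref{eq:major} gives $\sup_{\R^d}u\le\rho$, and hence $|f|\le\cosh\rho$ on $\R^d$. \qed

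\subsection{Proof of Theorem \ref{thm:main}.}\label{sec:equality}
The choice $\Phi(t)=t^p$, $A=S$, $r=\rho$ gives \eqref{eq:main}, and the pairs listed in the theorem attain equality. Conversely, let $d\ge2$ and suppose that equality holds.

\medskip
\textbf{Step 1.} \emph{The peak.}
The function $\Psi=\cosh^p$ is strictly convex, because its logarithm is. Equality in \eqref{eq:chain} and Lemma \ref{lem:maj} imply that $u^*=\sqrt{\rho^2-|x|^2}$ almost everywhere on $B_\rho$. Thus $\sup_{\R^d}|f|=\cosh\rho$.

By Cauchy's estimates, $f$ is uniformly continuous on $\R^d$. As $S_0=\{x\in\R^d:|f(x)|>1\}$ has finite measure, it follows that $\limsup_{|x|\to\infty}|f(x)|\le1$. The supremum is therefore attained. After a translation and multiplication by a unimodular constant, we may assume that $f(0)=\cosh\rho$.

\medskip
\textbf{Step 2.} \emph{The set.}
For a unit vector $\theta$, the function $t\mapsto f(t\theta)$ belongs to the one-dimensional space $\B$, and it is bounded by $1$ outside $S_\theta=\{t\in\R:t\theta\in S_0\}$. The last assertion of Theorem \ref{thm:general}, in dimension one, shows that $|S_\theta|\ge2\rho$. Since $|t|^{d-1}$ is strictly increasing in $|t|$,
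$$|B_\rho|=|S|\ge|S_0|=\frac12\int_{\mathbb{S}^{d-1}}\int_{S_\theta}|t|^{d-1}\,dt\,d\theta\ge|B_\rho| ,$$
and equality requires $S_\theta=(-\rho,\rho)$ up to a null set for almost every $\theta$. Hence $S=S_0=B_\rho$ up to null sets. By continuity, $|f(x)|\le1$ whenever $|x|\ge\rho$.

\medskip
\textbf{Step 3.} \emph{The function.}
For a unit vector $\theta$, consider
$$h_\theta(t)=u(t\theta)-\re\sqrt{\rho^2-t^2}.$$
It is subharmonic on $\Omega_\rho$, vanishes on the two slits, and is bounded above by \eqref{eq:sqrt}. Hence $h_\theta\le0$, which is the bound \eqref{eq:line}. Since $h_\theta(0)=0$, the strong maximum principle gives $h_\theta\equiv0$. Thus $|f|=T_\rho$ on $B_\rho$.

The function $\re f$ also extends to an element of $\B$, is bounded by $1$ outside $B_\rho$, and equals $\cosh\rho$ at the origin. The same argument gives $|\re f|=T_\rho$ on $B_\rho$. So $f$ is real and does not vanish on $B_\rho$, and $f(0)>0$. We conclude that $f=T_\rho$ on $B_\rho$, and by analyticity everywhere. \qed

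\section{Proof of Theorem \ref{thm:Lp}}

An $L^p$ bound outside $S$ still allows $f$ to be large on a small set. We account for this with a profile that is raised near the sphere $|x|=\rho$.

\subsection{The upper bound.}
Let $0\ne f\in\B_\Sigma\cap L^p$. A nonzero entire function vanishes only on a null subset of $\R^d$, so we may normalize
$$\int_{\R^d\setminus S}|f|^p\,dx=|S|=|B_\rho| .$$
Put $u=\max(\log|f|,0)$. By Chebyshev's inequality,
$$|\{x\in\R^d:u(x)>\lambda\}|\le|B_\rho|\,(1+e^{-p\lambda})\qquad\text{for }\lambda\ge0,$$
so $u$ is admissible. Since $r/\rho\le(r/\rho)^d$ for $r>\rho$, we also obtain
\begin{equation}\label{eq:weak}
e^{pu^*(x)}\le\max\Big(1,\frac{\rho}{r-\rho}\Big)\qquad\text{for } r=|x|>\rho .
\end{equation}

Let $\rho_0=\rho+1$, $\rho_1=\rho+2$ and $\delta=\rho^{-1/2}$, and define
$$W(s)=\rho_1\re q+\frac1p\log\left(6\left|\frac{1+q}{\delta+q}\right|^2\right),\qquad q=\sqrt{1-s/\rho_1^2}.$$
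Because $\re q\ge0$, we have $1\le|1+q|/|\delta+q|\le1/\delta$. The two boundary values of $q$ on $[\rho_1^2,\infty)$ are complex conjugates, so $W$ is continuous there. Thus $W$ is a nonnegative profile of radius $\rho_1$.

We compare it with \eqref{eq:weak} at $s=r^2$. If $\rho_0\le r\le\rho_1$, then $0\le q^2\le2(\rho_1-r)/\rho_1\le2\delta^2$, and
$$e^{pW(r^2)}\ge\frac{6}{(1+\sqrt2)^2\delta^2}\ge\rho\ge\frac{\rho}{r-\rho}.$$
If $r\ge\rho_1$, then $q$ is purely imaginary with $1+|q|^2=r^2/\rho_1^2$, and
$$\left|\frac{\delta+q}{1+q}\right|^2\le\delta^2+1-\frac{\rho_1^2}{r^2}\le\frac{1+2(r-\rho_1)}{\rho}\le\frac{2(r-\rho)}{\rho}.$$
Again $e^{pW(r^2)}\ge\rho/(r-\rho)$. Hence $u^*(x)\le W(|x|^2)$ for $|x|\ge\rho_0$. Proposition \ref{prop} and Lemma \ref{lem:maj} now give
$$\int_S|f|^p\,dx\le\int_{B_\rho}e^{pu^*}dx\le\int_{B_\rho}e^{pW(|x|^2)}dx .$$
Where $q\ge1/2$ we use $(1+q)/(\delta+q)\le3$ and $\rho_1q\le\rho_1-|x|^2/(2\rho_1)$. Where $q<1/2$ we use $(1+q)/(\delta+q)\le\sqrt\rho$. The result is
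$$\int_S|f|^p\,dx\le54\,e^{p\rho_1}\Big(\frac{2\pi\rho_1}{p}\Big)^{d/2}+6\rho\,e^{p\rho_1/2}\,|B_\rho| .$$
Dividing by $|B_\rho|$ yields $\Lambda_p(S)\le c_2\rho^{-d/2}e^{p\rho}$.

\subsection{The lower bound.}
Let $\Sigma$ be the unit ball. Fix a smooth even probability density with compact support in $B_1$, and let $\psi(x)$ be the mean of $e^{ix\cdot\xi}$ with respect to it. Then $\psi\in\B$ is a Schwartz function, and $\psi\ge\cos1>1/2$ on $B_1$. The function
$$f(x)=T_{\rho-1}\big((1-\rho^{-1})x\big)\,\psi(x/\rho)$$
belongs to $\B$. For $|x|\ge\rho$ it satisfies $|f(x)|\le|\psi(x/\rho)|$, so
$$\int_{\R^d\setminus B_\rho}|f|^p\,dx\le\rho^d\int_{\R^d}|\psi|^p\,dx .$$
For $|x|\le\sqrt\rho$ we have $(1-\rho^{-1})\sqrt{\rho^2-|x|^2}\ge\rho-2$, and thus $f(x)\ge e^{\rho-2}/4$. It follows that $\Lambda_p(B_\rho)\ge c_1\rho^{-d/2}e^{p\rho}$. \qed

\subsection{Proof of Corollary \ref{cor}.}
We have $1-\lambda(S)=(1+\Lambda_2(S))^{-1}$. If $\rho\ge2$, Theorem \ref{thm:Lp} gives $\Lambda_2(S)\le(c_2/c_1)\Lambda_2(B_\rho)$, and the claim follows. If $\rho<2$, then $S$ is contained in a set of measure $|B_2|$. In that case $\Lambda_2(S)$ is bounded by a constant depending only on $d$, while $1-\lambda(B_\rho)\le1$. \qed

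\section{A remark on generalizations}

\subsection{The half-Laplacian.}
The following informal picture is not used in the proofs, but it explains the link with \cite{BM,FV}. On each real line, the Poisson inequality bounds the one-dimensional half-Laplacian of an admissible function from above by its type. Averaging over directions suggests $(-\Delta)^{1/2}u\le\text{const}$. The hemisphere $\sqrt{(\rho^2-|x|^2)_+}$ has constant half-Laplacian in the ball, as Getoor \cite{Ge} showed. Inequality \eqref{eq:major} then corresponds to the isoperimetric property of the ball for the exit time of the Cauchy process. Nothing is lost in the averaging, because $T_\rho$ is extremal for \eqref{eq:line} on every line that meets the ball.

\subsection{Conclusion.}
Two questions are left open here. The first is whether Corollary \ref{cor} holds with $c_d=1$ for $d\ge2$. The sidelobes of Slepian's functions do not have constant height, so Lemma \ref{lem:lift} no longer removes their oscillation, and our argument loses a constant factor. The second concerns spectra that are not convex. Our bounds see only the symmetric convex hull of the spectrum, and so they do not decide Jaming's conjecture \cite{Ja} that a bound $C\exp\big(C(|S||\Sigma|)^{1/d}\big)$ holds for two arbitrary sets of finite measure.

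\section{Appendix}

\subsection{Proof of Lemma \ref{lem:lift}.}\label{app:lift}
Let $g(w)=\max_\pm\log|w\pm\sqrt{w^2-1}|$ be the Green function of $\C\setminus[-1,1]$ with pole at infinity, extended by zero. It is continuous and subharmonic on $\C$, and
$$0\le g(w)\le\log(1+2|w|),\qquad g(w)=\arcosh\max(|w|,1)\quad\text{for real } w .$$
For $\alpha\in[0,2\pi]$ put
$$f_\alpha(z)=\tfrac12\Big(e^{i\alpha}f(z)+e^{-i\alpha}\overline{f(\bar z)}\Big),\qquad u(z)=\max_\alpha g(f_\alpha(z)).$$
Each $f_\alpha$ is entire and obeys the same bound $Ce^{\|y\|}$ as $f$. The functions $g\circ f_\alpha$ are plurisubharmonic, and they are jointly continuous in $(\alpha,z)$. Hence $u$ is continuous and plurisubharmonic, with
$$0\le u(x+iy)\le\log(1+2C)+\|y\| .$$
On $\R^d$ we have $f_\alpha=\re(e^{i\alpha}f)$, so that $\cosh u=\max(|f|,1)$. In particular, $u$ vanishes on $\R^d$ outside a set of finite measure. \qed

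\subsection{Proof of Lemma \ref{lem:maj}.}\label{app:maj}
Let $\Psi'$ denote the right derivative. By convexity,
$$\Psi(b)-\Psi(a)\ge\Psi'(a)\,(b-a),$$
and if $\Psi$ is strictly convex, the inequality is strict wherever $a\ne b$. The function $\Psi'(a)$ is bounded, nonnegative and radially nonincreasing, so its superlevel sets are balls centred at the origin. Therefore
$$\int_{B_r}\Psi'(a)(b-a)\,dx=\int_0^\infty\int_{\{\Psi'(a)>\tau\}}(b-a)\,dx\,d\tau\ge0 .$$
Both assertions follow. \qed

\end{document}
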